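\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{intheorem}{Theorem}

\title{Polynomiality of the double ramification cycle\\ by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $A\in\Z^n$ with sum $k(2g-2+n)$, Pixton's formula expresses the double ramification cycle $\DR_g(A)\in\CH^g(\Mbar_{g,n})$ through the constant terms in $r$ of sums over weightings modulo $r$ on graphs. Pixton, using ideas of Zagier, and Spelier have shown that $\DR_g(A)$ is polynomial in $A$. We give a short elementary proof, in which the sums telescope around a cycle of the graph. A single induction proves that the sums are eventually polynomial in $r$ and that $\DR_g(A)$ is a polynomial in $A$ of degree at most $2g$.
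\end{abstract}

\section{Introduction}

Let $g,n\geq 0$ satisfy $2g-2+n>0$, and let $A=(a_1,\dots,a_n)\in\Z^n$ have sum $k(2g-2+n)$ for an integer $k$. The condition
\[
\mathcal O_C\Big(\sum a_ip_i\Big)\cong(\omega_C^{\log})^{k}
\]
cuts out a closed locus in the moduli space of smooth marked curves $(C,p_1,\dots,p_n)$ of genus $g$. Its virtual class extends to the \emph{double ramification cycle}
\[
\DR_g(A)\in\CH^g(\Mbar_{g,n}),
\]
where Chow groups have rational coefficients. For $k=0$ the extension comes from relative stable maps \cite{GV}, and for general $k$ from extending the Abel--Jacobi section \cite{Holmes,MW}.

A formula for this class, conjectured by Pixton, was established in \cite{JPPZ} for $k=0$ and in \cite{BHPSS} for all $k$. Its coefficients are obtained by summing a polynomial over the weightings modulo $r$ of a graph $\Gamma$, dividing by $r^{h^1(\Gamma)}$, and taking the constant term in $r$. This raises two questions. The first is whether the normalised sum is a polynomial in $r$ for large $r$, so that the formula makes sense. Pixton answered it in the appendix of \cite{JPPZ}, using Ehrhart theory for totally unimodular matrices and a separate argument for divisibility by $r^{h^1(\Gamma)}$. The second is whether the constant term is a polynomial in $A$. This was announced in the same appendix. Proofs were given by Pixton \cite{Pixton}, in notes that also contain a spanning tree formula of Zagier, and by Spelier \cite{Spelier}. We answer both questions with one argument, and so reprove the following theorem.

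\begin{intheorem}[Theorem~\ref{thm:dr}]\label{thm:intro}
For fixed $g$ and $n$, the class $\DR_g(A)\in\CH^g(\Mbar_{g,n})$ is a polynomial of degree at most $2g$ on the set of all $A\in\Z^n$ whose sum is divisible by $2g-2+n$.
\end{intheorem}

The method is the classical one for summing powers: write the summand as a difference. A weighting is a lattice point in a box of side $r$, subject to a congruence at each vertex. Given a cycle $\gamma$ of the graph, we write the summand as $R(x+\gamma)-R(x)$. Translation by $\gamma$ preserves the congruences, so the sum collapses onto faces of the box. Opposite faces pair up to give a factor $r$ times a sum for the graph with one edge of $\gamma$ deleted. We repeat until the graph is a tree, where the sum has one term.

The closest earlier argument is Spelier's. In \cite[Section~4.2]{Spelier} he shifts the weight of a non-separating edge and recognises the error as a sum on the graph cut at that edge. Our Lemma~\ref{lem:edge} is a one-step form of this observation. Letting each weight run over its own interval of $r$ consecutive integers is a device from \cite{Pixton}, and similar deletion recursions hold for multiple Bernoulli series \cite{BV}. What we add is to take an antidifference and shift around a \emph{closed} cycle. Spelier's shift changes $A$, so it only compares sums with one another. He therefore needs polynomiality in $r$ as an input, and then uses reduction of the sums modulo $r$, a separate treatment of separating edges and of negative shifts, and a second induction along a spanning tree. Our shift fixes $A$ and evaluates the sum, and none of these steps is needed. Neither is Ehrhart theory: the only result we quote is Pixton's formula itself. (Of the unpublished notes \cite{Pixton} we have consulted only the opening, so our detailed comparison is with \cite{Spelier}.)

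Sections~\ref{sec:def} and~\ref{sec:pixton} fix notation and state Pixton's formula. The telescoping argument is in Section~\ref{sec:sums}, and Theorem~\ref{thm:intro} is deduced in Section~\ref{sec:dr}.

\section{Definitions}\label{sec:def}

Let $G_{g,n}$ be the finite set of isomorphism classes of stable graphs of genus $g$ with $n$ legs. A graph $\Gamma\in G_{g,n}$ is connected, and has vertices $V(\Gamma)$, edges $E(\Gamma)$ and legs $\ell_1,\dots,\ell_n$. Each edge is a pair $\{h,h'\}$ of half-edges. We write $H(\Gamma)$ for the set of these half-edges, so that legs are \emph{not} included in $H(\Gamma)$. A vertex $v$ has a genus $g(v)$ and a valence $n(v)$, which counts both half-edges and legs, and
\begin{equation}\label{eq:euler}
\sum_{v\in V(\Gamma)}(2g(v)-2+n(v))=2g-2+n.
\end{equation}
The gluing map of $\Gamma$ is $\zeta_\Gamma\colon\prod_v\Mbar_{g(v),n(v)}\to\Mbar_{g,n}$. The first Betti number of a connected graph with vertices $V$ and edges $E$ is $h^1=|E|-|V|+1$.

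\begin{definition}\label{def:weighting}
Let $A\in\Z^n$ have sum $k(2g-2+n)$, and let $r\geq1$. A \emph{weighting modulo $r$} on $\Gamma$ is a map $w\colon H(\Gamma)\to\{0,\dots,r-1\}$ such that
\begin{enumerate}
\item $w(h)+w(h')\equiv0\pmod r$ for each edge $\{h,h'\}$;
\item $\sum_{h\text{ at }v}w(h)\equiv b_v(A)\pmod r$ for each vertex $v$, where
\[
b_v(A)=k(2g(v)-2+n(v))-\sum_{\ell_i\text{ at }v}a_i.
\]
\end{enumerate}
These maps form a finite set $W^\Gamma_{A,r}$.
\end{definition}

This is the usual definition, with the prescribed weights of the legs moved to the right-hand side.

\begin{definition}
For $Q\in\Q[x_h:h\in H(\Gamma)]$ put
\[
S^\Gamma_{A,r}(Q)=r^{-h^1(\Gamma)}\sum_{w\in W^\Gamma_{A,r}}Q(w).
\]
We will see in Corollary~\ref{cor:weightings} that for large $r$ this agrees with a polynomial in $r$. The constant term of that polynomial is written $S^\Gamma_{A,0}(Q)$.
\end{definition}

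\section{Pixton's formula for the double ramification cycle}\label{sec:pixton}

We use the following result, in which $\psi_i$ and $\psi_h$ are the cotangent line classes and $\kappa_1$ is the first kappa class.

\begin{theorem}[{\cite[Theorem~1]{JPPZ} for $k=0$, \cite[Theorem~7]{BHPSS} in general}]\label{thm:pixton}
Let $A\in\Z^n$ have sum $k(2g-2+n)$. Then $\DR_g(A)$ is the constant term of the polynomial in $r$ which, for large $r$, gives the codimension $g$ part of
\begin{multline*}
\exp\Big(\frac12\sum_i a_i^2\psi_i-\frac12k^2\kappa_1\Big)
\sum_{\Gamma\in G_{g,n}}\frac{r^{-h^1(\Gamma)}}{|\Aut\Gamma|}\\
\cdot\sum_{w\in W^\Gamma_{A,r}}\zeta_{\Gamma*}
\prod_{\{h,h'\}\in E(\Gamma)}
\frac{1-\exp\big(-\frac12w(h)w(h')(\psi_h+\psi_{h'})\big)}{\psi_h+\psi_{h'}}.
\end{multline*}
\end{theorem}

Each edge factor is read as a power series in $\psi_h+\psi_{h'}$. Expanding all the series shows that $\DR_g(A)$ is a finite sum of terms
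\begin{equation}\label{eq:term}
k^{2m_0}\prod_{i=1}^n a_i^{2m_i}\cdot
S^\Gamma_{A,0}\Big(\prod_{e=\{h,h'\}}(x_hx_{h'})^{m_e}\Big)\cdot\alpha_{\Gamma,m}.
\end{equation}
The terms are indexed by $\Gamma\in G_{g,n}$ and by integers $m_0,\dots,m_n\geq0$ and $m_e\geq1$ for $e\in E(\Gamma)$, subject to $m_0+\dots+m_n+\sum_e m_e=g$. The class $\alpha_{\Gamma,m}$ is independent of $A$. It is a rational multiple of
$\kappa_1^{m_0}\prod_i\psi_i^{m_i}\cdot\zeta_{\Gamma*}\prod_e(\psi_h+\psi_{h'})^{m_e-1}$.

\section{Sums over weightings}\label{sec:sums}

This section does not depend on Section~\ref{sec:pixton}. Let $G=(V,E)$ be a finite connected directed graph, possibly with loops and multiple edges. We regard edges and vertices as the basis vectors of $\Z^E$ and $\Z^V$. Let $\Z^V_0\subset\Z^V$ be the lattice of vectors with sum zero, and define the linear map
\[
\partial\colon\Z^E\to\Z^V_0,\qquad \partial e=\operatorname{head}(e)-\operatorname{tail}(e).
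\]
Let $Q(x,r)$ be a polynomial with rational coefficients in $x=(x_e)_{e\in E}$ and $r$. Degrees are total degrees, with $r$ included. For $u\in\Z^E$ we define a function of $b\in\Z^V_0$ and $r\in\Z_{\geq1}$ by
\[
F^G_u[Q](b,r)=r^{-h^1(G)}\sum_{\substack{w\in u+\{0,\dots,r-1\}^E\\ \partial w\equiv b\ (\mathrm{mod}\ r)}}Q(w,r).
\]

Let $\Pol_d$ be the set of functions $F\colon\Z^V_0\times\Z_{\geq1}\to\Q$ with two properties:
\begin{enumerate}
\item for each $b$, the value $F(b,r)$ is a polynomial in $r$ once $r$ is large enough (depending on $b$);
\item the constant term of this polynomial is a polynomial in $b$ of degree at most $d$.
\end{enumerate}
Then $\Pol_d$ is a vector space, and it is preserved by translating $b$ by a fixed element of $\Z^V_0$.

\begin{theorem}\label{thm:sums}
For all $G$ and $u$, and all $Q$ of degree at most $d$, we have $F^G_u[Q]\in\Pol_d$.
\end{theorem}

The proof is by induction on $h^1(G)$. Section~\ref{sec:tree} gives the base case, Section~\ref{sec:edge} moves the box by one step, and Section~\ref{sec:proof} moves it around a cycle.

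\subsection{Tree case}\label{sec:tree}

\begin{lemma}\label{lem:tree}
Theorem~\ref{thm:sums} holds when $G$ is a tree.
\end{lemma}

\begin{proof}
For a tree $\partial$ is an isomorphism, being a surjection of lattices of equal rank. Put $y=\partial^{-1}b$. The congruence $\partial w\equiv b$ is equivalent to $w\equiv y\pmod r$, which has exactly one solution in the box. If $r>|y_e-u_e|$ for all $e$, this solution is $y+r\varepsilon$, where $\varepsilon_e=1$ if $y_e<u_e$ and $\varepsilon_e=0$ otherwise. For such $r$ we have
\[
F^G_u[Q](b,r)=Q(y+r\varepsilon,r).
\]
This is a polynomial in $r$, and its constant term $Q(\partial^{-1}b,0)$ is a polynomial in $b$ of degree at most $d$.
\end{proof}

\subsection{Non-separating edges}\label{sec:edge}

\begin{lemma}\label{lem:edge}
Let $e$ be an edge such that $G-e$ is connected, and let $u'$ be the restriction of $u$ to $E\setminus\{e\}$. If $R(x,r)$ has degree at most $d+1$, then
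\[
R'=\frac{R|_{x_e=u_e+r}-R|_{x_e=u_e}}{r}
\]
is a polynomial of degree at most $d$, and
\begin{equation}\label{eq:step}
F^G_{u+e}[R](b,r)-F^G_u[R](b,r)=F^{G-e}_{u'}[R'](b-u_e\,\partial e,\,r).
\end{equation}
\end{lemma}

\begin{proof}
The numerator of $R'$ has degree at most $d+1$ and vanishes at $r=0$, which gives the first claim. When $u$ is replaced by $u+e$, the box gains the face $w_e=u_e+r$ and loses the face $w_e=u_e$. On both faces the remaining coordinates $w'$ run over the box with corner $u'$, and on both the congruence reads $\partial w'\equiv b-u_e\,\partial e\pmod r$. Each such $w'$ thus contributes $r^{-h^1(G)}\cdot rR'(w',r)$ to the left-hand side. Since $h^1(G-e)=h^1(G)-1$, this is also its contribution to the right-hand side.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:sums}}{Proof of Theorem 4.1}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
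By Lemma~\ref{lem:tree} we may suppose that $G$ contains a cycle, and that the theorem is known for all graphs with smaller $h^1$. Let $\gamma=\pm e_1\pm\dots\pm e_s\in\Z^E$ be the sum of the edges of the cycle, signed according to the direction in which they are traversed. Then $\gamma\neq0$, $\partial\gamma=0$, and each $G-e_i$ is connected.

There is a polynomial $R$ of degree at most $d+1$ such that
\[
Q(x,r)=R(x+\gamma,r)-R(x,r).
\]
Indeed, choose linear coordinates $(t,z)$ on $\Q^E$ in which $\gamma=(1,0)$, write $Q=\sum_j\binom tj q_j(z,r)$ with $\deg q_j\leq d-j$, and take $R=\sum_j\binom t{j+1}q_j(z,r)$.

The substitution $w\mapsto w+\gamma$ moves the box by $\gamma$ and does not change $\partial w$. Hence
\[
F^G_u[Q]=F^G_{u+\gamma}[R]-F^G_u[R].
\]
Go from $u$ to $u+\gamma$ by the steps $\pm e_1,\dots,\pm e_s$. This writes the right-hand side as a sum of $s$ terms
\[
\pm\big(F^G_{u^{(i)}+e_i}[R]-F^G_{u^{(i)}}[R]\big),
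\]
with corners $u^{(i)}\in\Z^E$ independent of $b$ and $r$. Each term lies in $\Pol_d$, by \eqref{eq:step} and the induction hypothesis for $G-e_i$.
\end{proof}

We now return to stable graphs. The next statement recovers both \cite[Proposition~$3''$]{JPPZ} and the main results of \cite[Section~4]{Spelier}.

\begin{corollary}\label{cor:weightings}
Let $\Gamma\in G_{g,n}$, and let $Q\in\Q[x_h:h\in H(\Gamma)]$ have degree at most $d$. For each $A\in\Z^n$ with sum divisible by $2g-2+n$, the sum $S^\Gamma_{A,r}(Q)$ is a polynomial in $r$ for large $r$. Its constant term $S^\Gamma_{A,0}(Q)$ is a polynomial in $A$ of degree at most $d$.
\end{corollary}

\begin{proof}
Remove the legs of $\Gamma$ and put a new vertex in the middle of each edge (compare the appendix of \cite{JPPZ}). The resulting graph $G$ has edge set $H(\Gamma)$, and $h^1(G)=h^1(\Gamma)$. Direct all its edges away from the new vertices. Let $b(A)$ have entry $b_v(A)$ at each $v\in V(\Gamma)$ and entry $0$ at each new vertex. This vector has sum zero by \eqref{eq:euler}, and it is linear in $A$ because $k=\sum a_i/(2g-2+n)$ is. The two conditions of Definition~\ref{def:weighting} are the congruence $\partial w\equiv b(A)$ at the new and at the old vertices respectively. So $S^\Gamma_{A,r}(Q)=F^G_0[Q](b(A),r)$, and Theorem~\ref{thm:sums} applies.
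\end{proof}

\begin{example}
Let $G$ be a directed cycle with two edges, and take $u=0$, $b=a\,\partial e_1$ and $Q=x_1x_2$. For $\gamma=e_1+e_2$ we can use $R=\frac13B_3(x_2)+\frac12(x_1-x_2)B_2(x_2)$, where the $B_j$ are the Bernoulli polynomials. The steps $e_1$ and $e_2$ contribute the constant terms $\frac12B_2(-a)$ and $\frac1{12}-\frac a2$, with sum $\frac{a^2}2+\frac16$. This agrees with direct summation, which for $r>|a|$ gives
\[
F^G_0[Q](b,r)=\frac{(r-1)(2r-1)}6-\frac{|a|\,r}2+\frac{a^2}2.
\]
The coefficient of $r$ is not polynomial in $a$. In the proof such behaviour enters only through the vector $\varepsilon$ of Lemma~\ref{lem:tree}, which is always multiplied by $r$.
\end{example}

\section{Polynomiality of the double ramification cycle}\label{sec:dr}

It remains to insert Corollary~\ref{cor:weightings} into Pixton's formula.

\begin{theorem}\label{thm:dr}
Let $2g-2+n>0$. There is a polynomial $D\in\Q[a_1,\dots,a_n]\otimes\CH^g(\Mbar_{g,n})$ of degree at most $2g$ such that $\DR_g(A)=D(A)$ for every $A\in\Z^n$ whose sum is divisible by $2g-2+n$.
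\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pixton}, $\DR_g(A)$ is the sum of the finitely many terms \eqref{eq:term}, whose index set and classes $\alpha_{\Gamma,m}$ do not depend on $A$. Since $k$ is linear in $A$, Corollary~\ref{cor:weightings} shows that the coefficient of $\alpha_{\Gamma,m}$ is a polynomial in $A$ of degree at most $2(m_0+\dots+m_n)+2\sum_em_e=2g$.
\end{proof}

\end{document}
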